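\documentclass[12pt]{amsart}
\usepackage{amssymb}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}
\newcommand{\sC}{\mathsf C}
\newcommand{\sD}{\mathsf D}
\newcommand{\sE}{\mathsf E}
\newcommand{\bx}{\mathbf x}
\newcommand{\tp}{^{\mathsf T}}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}

\begin{document}
\title[Seminormal representations of $HF_4$]{Seminormal Representations of the
Iwahori-Hecke Algebra of Type $F_4$ by Block Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ram and Taylor found explicit seminormal matrices for the irreducible
representations of the two-parameter Iwahori-Hecke algebra of type $F_4$, using
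character tables and computer algebra. We give a short proof of their theorem
which needs neither. The main point is that, for suitable block matrices, the
braid relation follows from one linear equation.
\end{abstract}
\maketitle

\section{Introduction}

Young's seminormal representations \cite{young} of the classical Weyl groups were
carried over to Iwahori-Hecke algebras by Hoefsmit \cite{hoefsmit} and, in type
$A$, independently by Wenzl \cite{wenzl}. Ram \cite{ram} explained these
constructions by means of central elements, and Ram and Taylor \cite{RT} applied
his method to the algebra $HF_4$. They obtain the diagonal entries of the last
generator from traces, which come from the character table of the Weyl group, and
then solve polynomial equations for the other entries. In dimension $16$ this step
is done with Maple. There are also $W$-graph models, due to Naruse (see
\cite[Chapter 11]{GP}), but these are not in seminormal form.

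In this paper we prove the theorem of Ram and Taylor by writing down matrices and
checking the defining relations by hand. A representation is {\it seminormal} for
the chain
\[
HF_4\supseteq HB_3\supseteq HA_2\supseteq HA_1
\]
if each of the subalgebras acts by block diagonal matrices, with blocks taken from
a fixed list of its irreducible representations. Put $[2]_z=z+z^{-1}$ and
$[3]_z=z^2+1+z^{-2}$, and let $R$ be the ring obtained from
$\mathbb Z[p^{\pm1},q^{\pm1}]$ by inverting
\begin{equation}\label{denoms}
[2]_p,\quad [2]_q,\quad [2]_{pq},\quad [2]_{p/q},\quad [2]_{p^2q},\quad
[2]_{p^2/q},\quad [3]_p.
\end{equation}

\begin{theorem}\label{main}
The matrices of Section~\ref{matrices} have entries in $R$ and define seminormal
representations $\varphi^1,\dots,\varphi^{25}$ of $HF_4$. These form a complete set
of inequivalent irreducible representations of $HF_4$. At $p=q=1$ they give a
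complete set of inequivalent irreducible representations of the Weyl group $WF_4$.
\end{theorem}

In particular the representations are defined over every field containing nonzero
elements $p,q$ for which the expressions \eqref{denoms} do not vanish. The further
denominator $[3]_q$ which is allowed in \cite{RT} does not occur.

The proof rests on two observations. First, if $S$ and $T$ satisfy the same
quadratic relation then the kernel of $STS-TST$ is stable under $S$ and $T$. The
braid relation therefore has to be tested only on generating vectors, and there it
becomes linear (Lemma~\ref{linear}). Second, it pays to treat the two eigenvalues
$q$ and $-q^{-1}$ together, as one $2\times2$ matrix. The large representations
then have the same shape as small ones, and the case of dimension $16$ comes down
to one scalar identity. Irreducibility and completeness are read off at the end,
so no character values, branching rules or semisimplicity theorems for $HF_4$ are
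assumed.

The passage to multiplicity spaces in \S\ref{reduction} and the use of the
substitutions $p\mapsto-p^{-1}$, $q\mapsto-q^{-1}$ are taken from \cite{RT}. The
formula in \S\ref{sixteen} was found by regrouping their matrix $M_{25}$ into
$2\times2$ blocks, but no result of \cite{RT} is used in the proof.
Lemma~\ref{rank} is the familiar calculation behind Temperley-Lieb and reflection
representations (compare \cite{CIK}). Braid matrices with noncommuting entries
also appear in the Long-Moody construction \cite{long,BT}.

\section{Preliminaries}

The algebra $HF_4$ over $\mathbb C(p,q)$ has generators $T_1,T_2,T_3,T_4$ and
relations
\begin{gather*}
T_1T_2T_1=T_2T_1T_2,\qquad (T_2T_3)^2=(T_3T_2)^2,\qquad T_3T_4T_3=T_4T_3T_4,\\
T_iT_j=T_jT_i\quad(|i-j|>1),\\
T_i^2=(p-p^{-1})T_i+1\quad(i=1,2),\qquad T_i^2=(q-q^{-1})T_i+1\quad(i=3,4).
\end{gather*}
The first one, two and three generators generate $HA_1$, $HA_2$ and $HB_3$. At
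$p=q=1$ the relations define $WF_4$, which has order $1152$. The only fact we need
about $HF_4$ is that it is spanned by the standard elements $T_w$, $w\in WF_4$.

We shall use the following notation. Scalars are identified with scalar matrices,
and $\br z=z+z^{-1}$ for any invertible matrix $z$. Put
\begin{gather*}
P=\br p,\qquad Q=\br q,\qquad t=[3]_p=P^2-1,\qquad \pi=\br{pq}\br{p/q},\\
v=q-q^{-1},\qquad \bar z=v-z.
\end{gather*}
A square matrix $z$ is {\it quadratic} if $z^2=vz+1$, that is, if $z\bar z=-1$. The
quadratic scalars are $q$ and $\bar q=-q^{-1}$. For any square matrix $z$ and any
invertible $g$ of the same size put
\[
M(z)=\begin{pmatrix}z&1+z\bar z\\1&\bar z\end{pmatrix},\qquad
M(z,g)=\begin{pmatrix}z&(1+z\bar z)g^{-1}\\g&g\bar zg^{-1}\end{pmatrix}.
\]
The blocks of $M(z)$ commute and give it trace $v$ and determinant $-1$. Hence
$M(z)$ and its conjugate $M(z,g)$ are quadratic. The {\it braid relation} for a
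pair $(S,T)$ is $STS=TST$.

\begin{lemma}\label{rank}
Let $S$ and $T$ be quadratic, with $q-S=\xi_1\eta_1$ and $q-T=\xi_2\eta_2$. If
$\eta_1\xi_2$ and $\eta_2\xi_1$ are mutually inverse square matrices, then $(S,T)$
satisfies the braid relation. In particular this is so if $q-S$ and $q-T$ have
rank one and their product has trace $1$.
\end{lemma}

\begin{proof}
Put $F_1=q-S$ and $F_2=q-T$. Since $F_i^2=QF_i$, we have
$STS-TST=(F_1-F_1F_2F_1)-(F_2-F_2F_1F_2)$. Both brackets vanish by hypothesis.
\end{proof}

\subsection{The representations of the subalgebras}

On $HA_1$ we use $T_1\mapsto p$ and $T_1\mapsto-p^{-1}$. On $HA_2$ we use
$\varphi^{(3)}\colon T_1,T_2\mapsto p$ and
$\varphi^{(1^3)}\colon T_1,T_2\mapsto-p^{-1}$, together with
\[
\varphi^{(21)}(T_1)=\begin{pmatrix}p&0\\0&-p^{-1}\end{pmatrix},\qquad
\varphi^{(21)}(T_2)=\begin{pmatrix}-p^{-2}/P&t/P^2\\1&p^2/P\end{pmatrix}.
\]
These two matrices have the same trace and determinant, and Lemma~\ref{rank}, with
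$p$ for $q$, gives their braid relation.

For a quadratic matrix $x$ put $\alpha=\alpha(x)=(x+p^{-2}v)/t$. Then
\begin{equation}\label{munu}
\mu:=x-\alpha=\frac{\br{p^2x}}t,\qquad
\nu:=x-\bar\alpha=\frac{P\br{x/p}}t,\qquad 1+\alpha\bar\alpha=\mu\nu.
\end{equation}
For $x\in\{q,\bar q\}$ the scalars $\mu$ and $\nu$ are units of $R$, and we define
representations of $HB_3$ by the following table. The last two columns give their
usual labels.
\[
\begin{array}{c|c|c|c|c}
 &T_1,T_2&T_3&x=q&x=\bar q\\ \hline
\sA(x)&\varphi^{(3)}&x&(3),\emptyset&\emptyset,(3)\\
\sB(x)&\varphi^{(3)}\oplus\varphi^{(21)}&M(\alpha(x))\oplus x&(2),(1)&(1),(2)\\
\sC(x)&\varphi^{(21)}&x\oplus x&(21),\emptyset&\emptyset,(21)\\
\sD(x)&\varphi^{(21)}\oplus\varphi^{(1^3)}&x\oplus M(\alpha(\bar x))&(1^2),(1)&(1),(1^2)\\
\sE(x)&\varphi^{(1^3)}&x&(1^3),\emptyset&\emptyset,(1^3)
\end{array}
\]

Given a representation $\varphi$, let $\varphi^\dagger$ be obtained by substituting
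$-p^{-1}$ for $p$ and reflecting each $\varphi(T_i)$ in its antidiagonal. The
defining relations are stable under reversal of words, so $\varphi^\dagger$ is again
a representation. This operation interchanges $\sA(x)$ with $\sE(x)$ and $\sB(x)$
with $\sD(x)$, and it fixes $\sC(x)$, all as matrices. Similarly, the substitution
$q\mapsto\bar q$ takes representations to representations and interchanges $x=q$
with $x=\bar q$ in the table. Both operations preserve $R$.

It remains to check that the table does define representations. Only the relation
$(T_2T_3)^2=(T_3T_2)^2$ in $\sB(x)$ needs comment, since $\sD(x)=\sB(x)^\dagger$.
Put $E=p-T_2$ and $F=x-T_3$. From $E^2=PE$ and $F^2=\br xF$ we get
\[
(T_2T_3)^2-(T_3T_2)^2=(EF)^2-(FE)^2-\br{x/p}(EF-FE).
\]
This is zero, because $E$ and $F$ have rank one and
$\Tr(EF)=E_{22}F_{22}=(t/P)\nu=\br{x/p}$.

\section{Seminormal representations}

\subsection{Reduction to one relation}\label{reduction}

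Let $V$ be a direct sum of representations from the table. We shall extend it to
$HF_4$ by giving three quadratic matrices $X$, $Y$, $Z$. Their rows and columns are
indexed by the summands of $V$ which contain $\varphi^{(3)}$, $\varphi^{(21)}$ and
$\varphi^{(1^3)}$, respectively. A matrix with empty index set is omitted. On the
three $HA_2$-isotypic components of $V$ we let
\[
T_4=X\oplus(Y\otimes\Id_2)\oplus Z.
\]
Then $T_4$ is quadratic and commutes with $T_1$ and $T_2$. So {\it we obtain a
seminormal representation of $HF_4$ as soon as $(T_3,T_4)$ satisfies the braid
relation.}

This can be tested on the eigenspaces $V^+$ and $V^-$ of $T_1$, with eigenvalues
$p$ and $-p^{-1}$. On them $T_4$ acts as $X\oplus Y$ and as $Y\oplus Z$. The
summands of $V$ contribute the following blocks to $T_3$.
\[
\begin{array}{c|ccccc}
 &\sA(x)&\sB(x)&\sC(x)&\sD(x)&\sE(x)\\ \hline
V^+&x&M(\alpha(x))&x&x&\\
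V^-& &x&x&M(\alpha(\bar x))&x
\end{array}
\]
Put $\bx=\diag(q,\bar q)$, and write $\sA(\bx)=\sA(q)\oplus\sA(\bar q)$, and so on.
After a reordering of coordinates this table is also valid for $x=\bx$.

\subsection{Making the braid relation linear}

\begin{lemma}\label{linear}
Let $S=M(\alpha)\oplus z$ and $T=y\oplus Y$ be quadratic operators on
$U\oplus U\oplus U'$, where $\alpha$ and $y$ act on $U$. Let the first block column
of $Y$ be $(\beta,g)\tp$, with $g\colon U\to U'$. If $zg=gy$ and
\begin{equation}\label{sylv}
\alpha\beta-\beta\bar y=y\alpha,
\end{equation}
then $STS=TST$ on $U\oplus U\oplus gU$. If $1+\alpha\bar\alpha$ is invertible, a
solution of \eqref{sylv} is
\begin{equation}\label{beta}
\beta(\alpha,y)=(1+\alpha\bar\alpha)^{-1}(y\alpha y-\alpha y\alpha).
\end{equation}
\end{lemma}

\begin{proof}
Put $\Theta=STS-TST$. The quadratic relations give $\Theta S=\bar T\Theta$ and
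$\Theta T=\bar S\Theta$, so $\ker\Theta$ is stable under $S$ and $T$. Let
$\iota=(1,0,0)\tp$. Then $T\iota=\iota y$, $S\iota=(\alpha,1,0)\tp$ and
$TS\iota=(y\alpha,\beta,g)\tp$. Writing $\delta=\alpha\beta-\beta\bar y-y\alpha$, we
find
\[
\Theta\iota=S(TS\iota)-(TS\iota)y
=\bigl(\delta y-\alpha\delta,\;-\delta,\;zg-gy\bigr)\tp=0.
\]
Hence $\ker\Theta$ contains the images of $\iota$, $S\iota$ and $TS\iota$, which
span $U\oplus U\oplus gU$. Finally, $\Omega=y\alpha y-\alpha y\alpha$ satisfies
$\alpha\Omega-\Omega\bar y=(1+v\alpha-\alpha^2)y\alpha$, and this gives
\eqref{beta}.
\end{proof}

\subsection{The coefficient matrices}

For $n=1,3$ put
\[
J_n=\frac1Q\begin{pmatrix}n&n\\Q^2-n&-n\end{pmatrix},\qquad
G_n=\begin{pmatrix}1&1\\Q^2-n&-n\end{pmatrix},\qquad
y_n=\bar{\bx}+J_n,
\]
and abbreviate $\bx,y_n,J_n,G_n$ to $x,y,J,G$. The matrix $y$ has trace $v$ and
determinant $-1$, so it is quadratic. Since $J=y-\bar x=x-\bar y$, we have
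\begin{equation}\label{J}
Jy=xJ,\qquad yJ=Jx,\qquad 2+xy+\bar y\bar x=J^2=n.
\end{equation}
It follows that $Gy=xG$. Also $G$ is invertible over $R$, as $\det G=-Q^2$. For
$n=1$ we have
\[
y=\frac1Q\begin{pmatrix}-q^{-2}&1\\Q^2-1&q^2\end{pmatrix},\qquad xyx=-J,
\]
and then $Jy=xJ$ says that $(x,y)$ satisfies the braid relation.

\begin{lemma}\label{one}
Let $n=1$, let $\alpha,\mu,\nu$ be as in \eqref{munu}, and put
$a=\br{p^2x^{-2}}$. Then
\[
y\alpha y-\alpha y\alpha=\mu y\nu+Ja/t=\nu y\mu+aJ/t.
\]
\end{lemma}

\begin{proof}
Substitute $\mu=x-\alpha$ and $\nu=x^{-1}+\alpha$. The terms $\alpha y\alpha$
cancel, and
\[
t(y\alpha y-\alpha y\alpha-\mu y\nu)
=(yxy-xyx)+(1-t)xyx^{-1}+p^{-2}v(yJ-xy).
\]
Since $yxy=xyx$, $xy=-Jx^{-1}$ and $yJ=Jx$, the right side equals
$J\bigl((t-1)x^{-2}+p^{-2}(x^2-x^{-2})\bigr)=Ja$. For the second formula apply the
antiautomorphism $z\mapsto Dz\tp D^{-1}$, where $D=\diag(1,Q^2-1)$. It fixes $x$,
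$J$ and $y$.
\end{proof}

\begin{lemma}\label{three}
Let $n=3$, $c=v/(p^2+1)$, $\alpha=\alpha(x)$ and $\gamma=\alpha(\bar y)$. The matrix
\[
\beta_3=c+\br{p^2x}^{-1}(x-c)(y-x)
\]
satisfies both $\alpha\beta_3-\beta_3\bar y=y\alpha$ and
$\beta_3\gamma-\gamma\bar x=x\beta_3$.
\end{lemma}

\begin{proof}
Put $K=y-x$. Then $K\bar y=xK$, and so $K\gamma=\alpha K$. Using
$t(\alpha-x)=-\br{p^2x}$ and $(t+1)c=(1+p^{-2})v$, we obtain
\begin{align*}
t(\alpha\beta_3-\beta_3\bar y)&=tc(\alpha-\bar y)-(x-c)K
 =(1+p^{-2})vy-v^2+x^2-xy,\\
t(\beta_3\gamma-x\beta_3)&=tc(\gamma-x)-(x-c)K=p^{-2}v\bar x+1-xy.
\end{align*}
Subtract $ty\alpha=yx+p^{-2}vy$ from the first line and
$t\gamma\bar x=\bar y\bar x+p^{-2}v\bar x$ from the second. In each case what
remains is $1-xy-\bar y\bar x$, which is $0$ by \eqref{J}.
\end{proof}

\section{Branching rules}\label{branching}

The representations to be constructed have the following restrictions to $HB_3$.
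The numbering is that of \cite{RT}. An entry $k$ is the index of $\varphi^k$.
\[
\begin{array}{l|ccc|c}
\text{Restriction}&x=q&x=\bar q&x=\bx&\text{Dimensions}\\ \hline
\sA(x)&1&3&7&1,\ 1,\ 2\\
\sC(x)&5&6&9&2,\ 2,\ 4\\
\sE(x)&2&4&8&1,\ 1,\ 2\\ \hline
\sA(x)\oplus\sB(x)&17&19&23&4,\ 4,\ 8\\
\sD(x)\oplus\sE(x)&18&20&24&4,\ 4,\ 8\\ \hline
\sB(x)\oplus\sD(\bar x)&15&14& &6,\ 6\\
\sB(x)\oplus\sD(x)& & &16&12\\ \hline
\sA(x)\oplus\sB(\bx)\oplus\sC(x)&10&12& &9,\ 9\\
\sC(x)\oplus\sD(\bx)\oplus\sE(x)&11&13& &9,\ 9\\ \hline
\sB(x)\oplus\sC(x)\oplus\sD(x)&21&22&25&8,\ 8,\ 16
\end{array}
\]
The {\it graph} of one of these representations has the $HB_3$-summands as its
vertices. Two summands are joined when $T_4$ has a nonzero entry between them, in
either direction.

\begin{prop}\label{complete}
Suppose that we have $25$ representations with entries in $R$ and with the above
restrictions, and that their graphs are connected at $p=q=1$. Then they form a
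complete set of inequivalent irreducible representations of $HF_4$ and, at
$p=q=1$, of $WF_4$.
\end{prop}

\begin{proof}
First let $p=q=1$. Suppose that a complex representation of a finite group
restricts to a subgroup as a sum of inequivalent irreducible blocks. An invariant
subspace has an invariant complement, and both are sums of blocks. So the
representation is irreducible if the nonzero matrix entries connect all the
blocks.

Applied to $WB_3\supseteq WA_2$, this shows that the ten representations
$\sA(x),\dots,\sE(x)$, $x\in\{q,\bar q\}$, are irreducible. They are distinguished
by their restrictions to $WA_2$ and the trace of $T_3$. Applied to
$WF_4\supseteq WB_3$, it now shows that each $\varphi^k$ is irreducible. The $25$
restrictions are different, so the characters are different.

By Burnside's theorem the matrices $\varphi^k(T_w)$ span the full matrix algebra at
$p=q=1$. This is the nonvanishing of a determinant in $R$, so it also holds over
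$\mathbb C(p,q)$. Likewise the characters remain different over $\mathbb C(p,q)$.
Finally, the squares of the dimensions in the five bands of the table add up to
$36+192+216+324+384=1152$, so there are no other irreducible representations.
\end{proof}

\section{Seminormal representations for $HF_4$}\label{matrices}

In each case we give $X$, $Y$, $Z$ and check the two braid relations of
\S\ref{reduction}. Summands are ordered as in Section~\ref{branching}.

\subsection{The representations $\varphi^1,\dots,\varphi^9$}\label{small}

Let $(x,y,G)$ be one of
\begin{equation}\label{triples}
(q,q,1),\qquad(\bar q,\bar q,1),\qquad(\bx,y_1,G_1).
\end{equation}
On $\sA(x)$, $\sC(x)$ and $\sE(x)$ take $X=y$, $Y=y$ and $Z=y$, respectively. The
only condition is the braid relation for $(x,y)$, which holds.

\subsection{The representations $\varphi^{17},\dots,\varphi^{20}$, $\varphi^{23}$
and $\varphi^{24}$}\label{four}

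Let $(x,y,G)$ be as in \eqref{triples} and put $\gamma=\alpha(\bar x)$. By
\eqref{munu}, $1+\gamma\bar\gamma$ is invertible over $R$. On
$\sD(x)\oplus\sE(x)$ take
\[
Y=y,\qquad Z=M(\beta(\gamma,y),G).
\]
The pair $(T_3,T_4)$ is $(x,y)$ on $V^+$. On $V^-$ it is
$(M(\gamma)\oplus x,\;y\oplus Z)$, and Lemma~\ref{linear} applies. This gives
$\varphi^{18}$, $\varphi^{20}$, $\varphi^{24}$, and $\dagger$ takes them to
$\varphi^{17}$, $\varphi^{19}$, $\varphi^{23}$.

\subsection{The representations $\varphi^{14}$, $\varphi^{15}$ and
$\varphi^{16}$}\label{six}

Let $x\in\{q,\bar q\}$ and $\alpha=\alpha(x)$. On $\sB(x)\oplus\sD(\bar x)$ take
\[
X=\bar x,\qquad Y=M(\beta),\qquad Z=x,\qquad\text{where }
\beta=\frac{\bar x\alpha}{\alpha-x}.
\]
The pairs $(T_3,T_4)$ on $V^+$ and $(T_4,T_3)$ on $V^-$ are
\[
(M(\alpha)\oplus\bar x,\;\bar x\oplus M(\beta))\quad\text{and}\quad
(M(\beta)\oplus x,\;x\oplus M(\alpha)).
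\]
For both of them \eqref{sylv} reads $(\alpha-x)\beta=\bar x\alpha$, so
Lemma~\ref{linear} applies.

For $\varphi^{16}$ let $(x,y,G)=(\bx,y_3,G_3)$. On $\sB(x)\oplus\sD(x)$ take
\[
X=y,\qquad Y=M(\beta_3,G),\qquad Z=GxG^{-1}.
\]
Conjugate each of the three block coordinates of $\sD(x)$ by $G^{-1}$, and recall
that $G^{-1}xG=y$. The pairs $(T_3,T_4)$ on $V^+$ and $(T_4,T_3)$ on $V^-$ become
\[
(M(\alpha(x))\oplus y,\;y\oplus M(\beta_3))\quad\text{and}\quad
(M(\beta_3)\oplus x,\;x\oplus M(\alpha(\bar y))).
\]
The two instances of \eqref{sylv} are the two equations of Lemma~\ref{three}.

\subsection{The representations $\varphi^{10},\dots,\varphi^{13}$, $\varphi^{21}$
and $\varphi^{22}$}\label{nine}

Let the signs $+$ and $-$ refer to $x=q$ and $x=\bar q$. By \eqref{munu},
\begin{equation}\label{factor}
q-M(\alpha(x))=(\ell_\pm,-1)\tp(1,-m_\pm),\qquad \ell_\pm+m_\pm=Q,
\end{equation}
where
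\[
\ell_+=\frac{\br{p^2q}}t,\qquad m_+=\frac{P\br{p/q}}t,\qquad
\ell_-=\frac{P\br{pq}}t,\qquad m_-=\frac{\br{p^2/q}}t.
\]
If $F$ has rank one and trace $Q$, then $q-F$ is quadratic. In the three matrices
below, $*$ is the element of $R$ for which the rank one term has trace $Q$. Its
values are, in order, $\br{q^3}/\pi$, $\br{p^2q^2}/\br{p^2q}$ and
$\br{p/q^2}/\br{p/q}$.

For $\varphi^{21}$, on $\sB(q)\oplus\sC(q)\oplus\sD(q)$, take
\[
X=Z=q,\qquad Y=q-(1,1,1)\tp\Bigl(\frac1{m_+},\,*,\,\frac1{\ell_-}\Bigr).
\]
On each of $V^+$ and $V^-$ the matrices $q-T_3$ and $q-T_4$ have rank one. Their
product has trace $m_+/m_+$ on $V^+$ and $\ell_-/\ell_-$ on $V^-$, so
Lemma~\ref{rank} applies.

For $\varphi^{10}$, on $\sA(q)\oplus\sB(q)\oplus\sB(\bar q)\oplus\sC(q)$, take
\begin{align*}
X&=q-(1,1,1)\tp\Bigl(*,\,\frac{m_-}{Q\ell_+},\,\frac1Q\Bigr),\\
Y&=q-\Bigl(\frac{\ell_-}{Qm_+},\,-\frac1Q,\,*\Bigr)\tp(1,-1,1).
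\end{align*}
On $V^-$ we have $q-T_3=\diag(0,Q,0)$ and $(q-Y)_{22}=1/Q$, so Lemma~\ref{rank}
applies. On $V^+$, \eqref{factor} and the formulas for $X$ and $Y$ give
factorizations $q-T_3=\xi_1\eta_1$ and $q-T_4=\xi_2\eta_2$ of rank two, with
\[
\eta_1\xi_2=\begin{pmatrix}1&-\ell_-/Q\\1&m_-/Q\end{pmatrix},\qquad
\eta_2\xi_1=\begin{pmatrix}m_-/Q&\ell_-/Q\\-1&1\end{pmatrix}.
\]
These matrices are mutually inverse, so Lemma~\ref{rank} applies again.

The substitution $q\mapsto\bar q$ takes $\varphi^{21}$ and $\varphi^{10}$ to
$\varphi^{22}$ and $\varphi^{12}$. The operation $\dagger$ takes $\varphi^{10}$ and
$\varphi^{12}$ to $\varphi^{11}$ and $\varphi^{13}$.

\subsection{The representation $\varphi^{25}$}\label{sixteen}

Let $(x,y,J)=(\bx,y_1,J_1)$, and let $\alpha,\mu,\nu,a$ be as in Lemma~\ref{one}.
A prime denotes the substitution $p\mapsto p^{-1}$. Put
\begin{gather*}
\omega=\br{p^2/q^2},\qquad d=\diag(\omega,1),\qquad f=\diag(1,\omega'),\qquad
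\hat y=\nu^{-1}y\nu,\\
k=(t\mu\nu)^{-1}=\frac tP\diag\Bigl(\frac1{\br{p/q}\br{p^2q}},\,
\frac1{\br{pq}\br{p^2/q}}\Bigr),\\
L=\bar x+\frac1{Q\pi}
\begin{pmatrix}\pi+2&-1\\(1-Q^2)\omega\omega'&-\pi-2\end{pmatrix}.
\end{gather*}
Thus $df=a$, $df'=\omega$ and $d'f=\omega'$. On $\sB(x)\oplus\sC(x)\oplus\sD(x)$
take
\[
X=y,\qquad
Y=\begin{pmatrix}
\hat y+kJa&kJd&\omega kJ\\[3pt]
\frac2\pi fJ&L&\frac2\pi f'J\\[3pt]
\omega'k'J&k'Jd'&\hat y'+k'Ja'
\end{pmatrix},\qquad
Z=k'y(k')^{-1}.
\]
Since $L'=L$, reversing the order of the three block coordinates turns $Y$ into
$Y'$. By Lemma~\ref{one}, $Y_{11}=\beta(\alpha,y)$.

The diagonal entries of $\nu$ satisfy
$\nu_2/\nu_1=-\br{pq}^2/\pi=-(\omega'+2)/\pi$ and, similarly,
$\nu_1/\nu_2=-(\omega+2)/\pi$. Hence $Lf=f(\hat y+\frac2\pi J)$. This identity and
its primed version give
\begin{equation}\label{invariant}
Y\begin{pmatrix}1\\-f\\0\end{pmatrix}
=\begin{pmatrix}1\\-f\\0\end{pmatrix}\hat y,\qquad
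Y\begin{pmatrix}0\\-f'\\1\end{pmatrix}
=\begin{pmatrix}0\\-f'\\1\end{pmatrix}\hat y'.
\end{equation}

\begin{lemma}
The matrix $Y$ is quadratic.
\end{lemma}

\begin{proof}
Put $\Gamma=Y^2-vY-1$. By \eqref{invariant}, $\Gamma_{i1}=\Gamma_{i2}f$ and
$\Gamma_{i3}=\Gamma_{i2}f'$. So it is enough to prove $\Gamma_{13}=0$. Indeed, the
first block row of $\Gamma$ then vanishes, and by symmetry so does the third. The
first block row of $Y\Gamma=\Gamma Y$ then reads $Y_{12}\Gamma_{2j}=0$, and $Y_{12}$
is invertible over $\mathbb C(p,q)$.

Put $h=\mu y\mu^{-1}$, so that $k^{-1}Y_{11}k=h+Jak$. As $\mu\mu'$ is scalar, the
second formula of Lemma~\ref{one} gives $Y_{33}=h+a'k'J$. Therefore
\[
(\omega k)^{-1}\Gamma_{13}=(hJ+Jh-vJ)+J(ak+a'k')J+2/\pi.
\]
For $2\times2$ matrices with $\Tr h=v$ and $\Tr J=0$, the first bracket is the
scalar $\Tr(hJ)$. The prime interchanges the diagonal entries of $ak$, so the
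second bracket is the scalar $\Tr(ak)$. It remains to show that
\begin{equation}\label{scalar}
\Tr(hJ)+\Tr(ak)+2/\pi=0.
\end{equation}

Put $\rho=\br{p^2}$, $\sigma=\br{q^2}$ and $\Pi=\br{p^2q}\br{p^2/q}$. Then
$t=\rho+1$, $Q^2=\sigma+2$, $\pi=\rho+\sigma$ and $\Pi=\rho^2+\sigma-2$. The diagonal
entries of $\mu$ satisfy $t(\mu_1-\mu_2)=\rho Q$ and $t^2\mu_1\mu_2=-\Pi$, so
\[
\Tr(hJ)=-\frac\sigma{Q^2}
+\frac{\sigma+1}{Q^2}\Bigl(\frac{\mu_1}{\mu_2}+\frac{\mu_2}{\mu_1}\Bigr)
=1-\frac{(\sigma+1)\rho^2}\Pi.
\]
Next, $\Tr(ak)=t(\kappa+\kappa')/(P\pi\Pi)$, where
\[
\kappa=\omega\br{pq}\br{p^2/q}=\omega\br{p^3}+\br{p^3/q^4}+P.
\]
Since $\omega+\omega'=\rho\sigma$ and $\br{p^3}=P(\rho-1)$, we have
$\kappa+\kappa'=P\bigl((\rho-1)(\sigma\pi-2)+2\bigr)$. Hence
\[
\Tr(ak)=\frac{(\rho^2-1)\sigma\pi+2(\pi-\Pi)}{\pi\Pi}
=\frac{(\rho^2-1)\sigma+2}\Pi-\frac2\pi.
\]
The left side of \eqref{scalar} is thus $1-(\rho^2+\sigma-2)/\Pi=0$.
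\end{proof}

Now consider $V^+=U^4$, where $\dim U=2$. Here $T_3=M(\alpha)\oplus x\oplus x$ and
$T_4=y\oplus Y$. The column $g=(Y_{21},Y_{31})\tp$ satisfies $(x\oplus x)g=gy$,
because $xJ=Jy$. By Lemma~\ref{linear} the braid relation holds on
$U\oplus U\oplus gU$.

By \eqref{invariant}, the subspace of vectors $(0,0,-f'u,u)\tp$ is stable under
$T_3$ and $T_4$, which act on it as $x$ and $\hat y'$. This pair is conjugate to
$(x,y)$, so the braid relation holds there too. The two subspaces span $V^+$
provided that
\[
Y_{21}+f'Y_{31}=\bigl(\tfrac2\pi f+\omega'f'k'\bigr)J
\]
is invertible over $\mathbb C(p,q)$. It is, since the diagonal factor has positive
diagonal entries at $p=q=1$.

On $V^-$ we have $T_3=x\oplus x\oplus M(\alpha(\bar x))$ and $T_4=Y\oplus Z$, where
$\alpha(\bar x)=v-\alpha'$. Reverse the order of the four block coordinates, and
then conjugate the first one by $\mu'\nu'=(tk')^{-1}$. The pair becomes
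$(M(\alpha')\oplus x\oplus x,\;y\oplus Y')$. This is the primed version of the pair
on $V^+$, so it satisfies the braid relation.

\subsection{Proof of Theorem~\ref{main}}

We have constructed $25$ seminormal representations with the restrictions listed
in Section~\ref{branching}. Their entries lie in $R$, since every scalar or matrix
inverted in their definitions is invertible over $R$. By
Proposition~\ref{complete} it remains to see that the graphs are connected at
$p=q=1$. We check this for all $p,q\in\{1,-1\}$, which also covers the
representations obtained by $\dagger$ and by $q\mapsto\bar q$.

At these values $Q^2=4$, so $J_n$ and $G_n$ have no zero entries. In
\S\ref{small} the summands are connected by the off-diagonal entries of $y_1$. In
\S\ref{four} and \S\ref{six} they are connected by the lower left block of $M$,
which is $1$, $G_1$ or $G_3$. In \S\ref{nine} each of the three rank one terms has
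a row or column consisting of units of $R$, and the two terms for $\varphi^{10}$
share the summands $\sB(q)$ and $\sB(\bar q)$. In \S\ref{sixteen} the blocks
$Y_{21}$ and $Y_{31}$ have no zero entries. \qed

\medskip
All the restrictions above are multiplicity free. By Schur's lemma, any other
seminormal form of $\varphi^k$ is therefore obtained from ours by rescaling and
reordering the basis vectors. Rescaling the $HB_3$-summands produces the free
parameters which appear in the tables of \cite{RT}.

\end{document}
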